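\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\newcommand{\pa}{\partial}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}

\begin{document}

\title[Regularity of the steady Prandtl equation]
{A short proof of the global $C^\infty$ regularity for the steady Prandtl equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Wang and Zhang that Oleinik's solution of the steady Prandtl equation is smooth up to the wall. It uses only interior Schauder estimates, an interpolation inequality in one variable and a single barrier, and it needs no sign condition on the pressure gradient.
\end{abstract}

\maketitle

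\section{Introduction}

This paper concerns the steady Prandtl system
\begin{equation}\label{eq:P}
\left\{
\begin{aligned}
&uu_x+vu_y-u_{yy}=-p'(x),\qquad x>0,\ y>0,\\
&u_x+v_y=0,\\
&u|_{x=0}=u_0,\qquad u|_{y=0}=v|_{y=0}=0,\qquad \lim_{y\to+\infty}u(x,y)=U(x).
\end{aligned}
\right.
\end{equation}
The pressure $p$ is smooth and is tied to the outer velocity $U$ by Bernoulli's law $UU'+p'=0$. As usual, $U$ is taken to be positive. For a favorable pressure, $p'\le0$, this follows from $U(0)>0$.

The classical theory is due to Oleinik. Her class $\cK$ of data consists of the functions $u_0\in C_b^{2,\alpha}([0,+\infty))$, $\alpha>0$, that are positive for $y>0$ and satisfy
\[
u_0(0)=0,\quad u_0'(0)>0,\quad \lim_{y\to+\infty}u_0(y)=U(0)>0,\quad u_0''(y)-p'(0)=O(y^2)\ \text{ as }y\to0 .
\]
We recall the part of her result that we need \cite[Theorem 2.1.1]{OS}.

\begin{theorem}[Oleinik]\label{thm:O}
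For $u_0\in\cK$ there are $X^*\in(0,+\infty]$ and a solution of \eqref{eq:P} on $[0,X^*)\times[0,+\infty)$, with $u\in C^1$ and $v,v_y$ continuous, such that for every $X<X^*$:
\begin{itemize}
\item[1.] $u$, $u_y$ and $u_{yy}$ are continuous and bounded on $[0,X]\times[0,+\infty)$;
\item[2.] $u>0$ for $y>0$, and $u_y\ge m_0$ on $[0,X]\times[0,y_0]$ for some $m_0,y_0>0$.
\end{itemize}
If $p'\le0$, one can take $X^*=+\infty$.
\end{theorem}

Two questions left open by this theorem have received much attention.

\begin{itemize}
\item {\bf Separation.} When $p'>0$, the wall shear may vanish at a finite distance. This is studied by Dalibard and Masmoudi \cite{DM}, by Shen, Wang and Zhang \cite{SWZ}, and by Duong, Ghoul, Iyer and Maekawa \cite{DGIM}.

\item {\bf Smoothness up to the wall.} Guo and Iyer \cite{GI} obtained higher regularity for small $x$ and $p'=0$ by energy estimates. Wang and Zhang \cite{WZ} proved smoothness for all $x>0$ when $p'\le 0$. More recently, Jia, Lei and Yuan \cite{JLY} proved boundary smoothness for monotone solutions of the unsteady system with constant pressure, using the Kolmogorov equation in a half space.
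\end{itemize}

We address the second question, working in the von Mises variables
\begin{equation}\label{eq:VM}
\psi(x,y)=\int_0^yu(x,z)\,dz,\qquad w(x,\psi)=u(x,y)^2 .
\end{equation}
They turn \eqref{eq:P} into
\begin{equation}\label{eq:w}
w_x-\sqrt w\,w_{\psi\psi}=-2p'(x),\qquad w(x,0)=0,
\end{equation}
and the difficulty is that the diffusion vanishes at $\psi=0$. For $p'=0$ this is a porous medium equation, for which boundary smoothness in time is treated by Jin, Ros-Oton and Xiong \cite{JRX}. We prove the following.

\begin{theorem}\label{thm:main}
Let $u$ be the solution of Theorem \ref{thm:O}. Given integers $k,m\ge0$ and numbers $0<\epsilon<X<X^*$ and $Y>0$, there is a constant $C=C(\epsilon,X,Y,u_0,p,k,m)$ such that
\[
|\pa_x^k\pa_y^mu|\le C\quad\text{on}\quad[\epsilon,X]\times[0,Y].
\]
In particular, if $p'\le0$, this holds for all $0<\epsilon<X<+\infty$.
\end{theorem}

The case $p'\le0$ is the main theorem of \cite{WZ}, and our framework comes from that paper. We follow it in rescaling on boxes of size $\psi^{3/2}\times\psi$, in arguing by induction on the number of $x$-derivatives, and in comparing difference quotients with a concave function of $\psi$. In \cite{WZ} (we refer to the arXiv version), the induction carries five estimates. Each step needs two barrier arguments and a Schauder estimate for the differentiated equation. The first step is treated separately, and it starts from the finer bound $|w_x|\le C\psi^{\frac12+\alpha}$ of \cite[Theorem 2.1.14]{OS}.

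The simplification comes from giving up the sharp exponent. Our induction carries the single estimate
\[
|\pa_x^kw|\le C\psi^\gamma\quad\text{for every }\gamma<1 .
\]
With this loss allowed, Schauder theory is needed only for the undifferentiated equation, where it gives crude bounds of all orders at once. The Landau--Kolmogorov inequality then controls the next derivative well enough for the one barrier $\psi^\gamma$ to close the induction, starting from $k=0$. The loss disappears when \eqref{eq:w} is integrated in $\psi$. Finally, in the variable $\sqrt\psi$, a single identity yields all normal derivatives.

Apart from Theorem \ref{thm:O}, the only result we quote is the interior Schauder estimate stated in Section 2. The sign of $p'$ plays no role, so for an adverse pressure the solution is smooth as long as properties 1 and 2 persist. We claim no uniformity as $X\to X^*$.

\section{Interior regularity estimates}

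Put $I=(0,X^*)$ and $D=I\times(0,+\infty)$. For a function $F$ on $D$, we write
\[
F=O(\psi^\mu)
\]
if $|F|\le C_{J,L}\,\psi^\mu$ on $J\times(0,L]$ for every compact interval $J\subset I$ and every $L>0$. We write $F=O(\psi^{\mu-})$ if $F=O(\psi^\nu)$ for every $\nu<\mu$. In both notations, exponents add under multiplication. The data enter our constants only through $p$ and the bounds \eqref{eq:basic} below. These are bounds on Oleinik's solution, so they are determined by $u_0$ and $p$.

\begin{lemma}\label{lem:basic}
The function $w$ is a classical solution of \eqref{eq:w} in $D$, and
\begin{equation}\label{eq:basic}
w=O(\psi),\qquad w^{-1}=O(\psi^{-1}),\qquad w_x=O(1),\qquad w_\psi=O(1).
\end{equation}
\end{lemma}

\begin{proof}
We have $\psi_x=-v$ and $\psi_y=u>0$, and $\psi\to+\infty$ as $y\to+\infty$ because $U>0$. So $(x,y)\mapsto(x,\psi)$ is a $C^1$ diffeomorphism of $D$ onto itself, and
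\[
w_\psi=2u_y,\qquad \sqrt w\,w_{\psi\psi}=2u_{yy},\qquad w_x=2(uu_x+vu_y)=2u_{yy}-2p'.
\]
This gives \eqref{eq:w} and, by property 1, all the bounds except the second. By property 2, $w_\psi\ge2m_0$ for $x\in J$ and $\psi\le\frac12m_0y_0^2$, so $w\ge2m_0\psi$ there. The rest of $J\times(0,L]$ lies in a compact subset of $D$, on which $w$ is continuous and positive.
\end{proof}

We use the interior Schauder estimate in the following form; see \cite[Chapter 3]{Fr} or \cite[Chapter 8]{Kr}. Let $Q'\Subset Q$ be open rectangles in the $(t,z)$-plane, let $n\ge0$ be an integer, and write $\mathcal C^{2n+\alpha}=C_{t,z}^{n+\alpha/2,\,2n+\alpha}$ with $0<\alpha<1$.

\smallskip
{\it Let $W$ be a bounded classical solution of $W_t-AW_{zz}=F$ in $Q$, where $A\ge c>0$ and $A,F\in\mathcal C^{2n+\alpha}(Q)$. Then $W\in\mathcal C^{2n+2+\alpha}(Q')$, and its norm is bounded in terms of $Q,Q',n,\alpha,c$, $\sup|W|$ and the norms of $A$ and $F$.}

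\begin{lemma}\label{lem:crude}
The function $w$ is smooth in $D$, and $\pa_x^k\pa_\psi^mw=O(\psi^{1-m-\frac32k})$ for all $k,m\ge0$.
\end{lemma}

\begin{proof}
Fix $J$ and $L$, and take $d>0$ so small that the closed $dL^{3/2}$-neighborhood of $J$ lies in $I$. For $(x_0,r)\in J\times(0,L]$, the function $W(t,z)=r^{-1}w(x_0+r^{3/2}t,rz)$ solves
\[
W_t-\sqrt W\,W_{zz}=-2r^{1/2}p'(x_0+r^{3/2}t)\quad\text{in}\quad(-d,d)\times(\tfrac12,2).
\]
By \eqref{eq:basic}, $C^{-1}\le W\le C$ and $|W_t|+|W_z|\le C$, with $C$ independent of $(x_0,r)$. Every derivative of the right-hand side is also bounded independently of $(x_0,r)$. Apply the Schauder estimate with $A=\sqrt W$ and $n=0,1,2,\dots$ on shrinking rectangles around $(0,1)$. It shows that $W$ is smooth and that $|\pa_t^k\pa_z^mW(0,1)|\le C_{k,m}$. Scaling back gives the claim.
\end{proof}

\section{Tangential regularity estimates}

The heart of the proof is that $x$-derivatives cost almost no power of $\psi$.

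\begin{proposition}\label{prop:tan}
For every $k\ge0$, we have $\pa_x^kw=O(\psi^{1-})$.
\end{proposition}

\begin{proof}
The case $k=0$ is contained in \eqref{eq:basic}. Suppose that, for some $k\ge0$,
\begin{equation}\label{eq:ind}
\pa_x^jw=O(\psi^{1-})\quad\text{for}\quad0\le j\le k .
\end{equation}
The next three lemmas, ending with Lemma \ref{lem:max}, show that the same bound holds for $j=k+1$.
\end{proof}

\begin{lemma}\label{lem:interp}
If \eqref{eq:ind} holds, then $\pa_x^{k+1}w=O(\psi^{-\frac12-})$.
\end{lemma}

\begin{proof}
For $n\ge2$ and $F\in C^n([x,x+\ell])$, we have the Landau--Kolmogorov inequality
\[
|F'(x)|\le C_n\big(\ell^{-1}\sup|F|+\ell^{n-1}\sup|F^{(n)}|\big).
\]
Indeed, scaling reduces it to $\ell=1$. The Taylor polynomial of degree $n-1$ at $x$ is then bounded on $[x,x+1]$ by $\sup|F|+\sup|F^{(n)}|$, and all norms on such polynomials are equivalent.

Fix $\theta>0$ and $J,L$. Take $F=\pa_x^kw(\cdot,\psi)$ and $\ell=d\psi^{\frac32+\theta}$, with $d$ so small that $x+\ell$ stays in a compact subset of $I$ for $(x,\psi)\in J\times(0,L]$. We have $|F|\le C\psi^{1-\theta}$ by \eqref{eq:ind}, and $|F^{(n)}|\le C\psi^{1-\frac32(k+n)}$ by Lemma \ref{lem:crude}. Hence
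\[
|\pa_x^{k+1}w|\le C\psi^{-\frac12-2\theta}+C\psi^{-\frac12-\frac32k+(n-1)\theta}\quad\text{on}\quad J\times(0,L].
\]
It remains to choose $n$ with $(n-1)\theta\ge\frac32k$.
\end{proof}

We do not yet know that $\pa_x^{k+1}w$ vanishes at the wall, so we work with difference quotients. For $h>0$, let
\[
F^h(x,\psi)=F(x+h,\psi),\qquad \Delta_hF=\frac{F^h-F}{h},\qquad g=\Delta_h\pa_x^kw .
\]
From now on, $O$-bounds are uniform in $0<h\le h_0(J)$. Thus $F^h$ inherits any such bound from $F$, and $\Delta_hF$ inherits any such bound from $\pa_xF$. We also write \eqref{eq:w} as
\begin{equation}\label{eq:rs}
w_{\psi\psi}=\rho\,\sigma,\qquad\text{where}\quad\rho=w^{-\frac12}=O(\psi^{-\frac12}),\quad\sigma=w_x+2p'=O(1).
\end{equation}

\begin{lemma}\label{lem:eq}
If \eqref{eq:ind} holds, then
\[
\rho g_x-g_{\psi\psi}=O(\psi^{-\frac32})\,g+O(\psi^{-1-}).
\]
\end{lemma}

\begin{proof}
By the chain rule, $\pa_x^j\rho$ is a linear combination of products
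\begin{equation}\label{eq:chain}
\rho\,\frac{\pa_x^{j_1}w}{w}\cdots\frac{\pa_x^{j_n}w}{w},\qquad j_i\ge1,\quad j_1+\dots+j_n=j .
\end{equation}
Such a product is $O(\psi^{-\frac12-})$ whenever all $j_i\le k$. Together with \eqref{eq:ind} and Lemma \ref{lem:interp}, this gives
\begin{equation}\label{eq:low}
\pa_x^j\rho=O(\psi^{-\frac12-}),\qquad\pa_x^j\sigma=O(\psi^{-\frac12-})\qquad\text{for}\quad0\le j\le k .
\end{equation}
Applying $\Delta_h\pa_x^k$ to \eqref{eq:rs}, we get
\[
g_{\psi\psi}=\sum_{j=0}^k\binom kj\Big[\pa_x^j\rho\;\Delta_h\pa_x^{k-j}\sigma+(\Delta_h\pa_x^j\rho)\,(\pa_x^{k-j}\sigma)^h\Big].
\]
By \eqref{eq:low}, every product here is $O(\psi^{-1-})$, except possibly $\rho\,\Delta_h\pa_x^k\sigma$ and $(\Delta_h\pa_x^k\rho)\,\sigma^h$. The first of these equals $\rho g_x+O(\psi^{-\frac12})$. Since $\sigma^h=O(1)$, for the second it suffices to show that
\[
\Delta_h\pa_x^k\rho=O(\psi^{-\frac32})\,g+O(\psi^{-\frac12-}).
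\]
For $k=0$, this is the mean value theorem for $t\mapsto t^{-1/2}$. For $k\ge1$, we have $\pa_x^k\rho=-\frac12\rho^3\pa_x^kw+R$, where $R$ collects the products \eqref{eq:chain} with all $j_i<k$. Hence
\[
\Delta_h\pa_x^k\rho=-\tfrac12\rho^3g-\tfrac12\Delta_h(\rho^3)\,(\pa_x^kw)^h+\Delta_hR .
\]
The last two terms are $O(\psi^{-\frac12-})$, because $\pa_x(\rho^3)=O(\psi^{-\frac32-})$, $\pa_x^kw=O(\psi^{1-})$ and $\pa_xR=O(\psi^{-\frac12-})$.
\end{proof}

\begin{lemma}\label{lem:max}
If \eqref{eq:ind} holds, then $\pa_x^{k+1}w=O(\psi^{1-})$.
\end{lemma}

\begin{proof}
Fix $\gamma\in(0,1)$, $[a,b]\subset I$ and $L>0$, and set $G=(x-a)g$ on $Q=[a,b]\times(0,L]$. By Lemma \ref{lem:interp}, $g=O(\psi^{-\frac12-})$, so the term $\rho g$ produced by the factor $x-a$ is $O(\psi^{-1-})$. Lemma \ref{lem:eq} therefore gives a constant $K$, independent of $h$, such that on $Q$
\begin{equation}\label{eq:G}
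|G|\le K\psi^{\gamma-\frac32},\qquad|\rho G_x-G_{\psi\psi}|\le K\psi^{-\frac32}|G|+K\psi^{\gamma-2}.
\end{equation}
Put $\kappa=\gamma(1-\gamma)$, and choose $\delta\in(0,L)$ with $K\delta^{1/2}\le\kappa/2$. We claim that
\[
M:=\sup_Q\psi^{-\gamma}|G|\le\max\{K\delta^{-\frac32},\,2K/\kappa\}.
\]

For fixed $h$, \eqref{eq:ind} gives $|G|\le Ch^{-1}\psi^{(1+\gamma)/2}$. So $\psi^{-\gamma}G\to0$ as $\psi\to0$, uniformly in $x$. Thus $M$ is finite and, unless it is zero, it is attained at a point $(x_0,\psi_0)\in Q$ with $x_0>a$. Since \eqref{eq:G} also holds for $-G$, we may assume that $G(x_0,\psi_0)>0$.

If $\psi_0\ge\delta$, the first bound in \eqref{eq:G} gives $M\le K\delta^{-3/2}$. Suppose that $\psi_0<\delta$. The function $G-M\psi^\gamma$ attains its maximum at $(x_0,\psi_0)$, so $G_x\ge0$ and $G_{\psi\psi}\le-\kappa M\psi_0^{\gamma-2}$ there. The second bound in \eqref{eq:G} then gives
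\[
\kappa M\psi_0^{\gamma-2}\le KM\psi_0^{\gamma-\frac32}+K\psi_0^{\gamma-2}\le\big(\tfrac12\kappa M+K\big)\psi_0^{\gamma-2},
\]
so $M\le2K/\kappa$. This proves the claim.

Letting $h\to0$, we obtain $(x-a)|\pa_x^{k+1}w|\le C\psi^\gamma$ on $Q$. Since $\gamma$, $a$, $b$ and $L$ are arbitrary, the lemma follows.
\end{proof}

The loss in the exponent can now be removed.

\begin{corol}\label{cor:lip}
For every $k\ge0$, we have $\pa_x^kw_\psi=O(1)$.
\end{corol}

\begin{proof}
By Proposition \ref{prop:tan} and \eqref{eq:chain}, $\pa_x^j\rho=O(\psi^{-\frac12-})$ and $\pa_x^j\sigma=O(1)$ for all $j$. So \eqref{eq:rs} gives $\pa_x^kw_{\psi\psi}=O(\psi^{-\frac34})$, and $\psi^{-3/4}$ is integrable at $0$. Now integrate from $\psi=1$, where $\pa_x^kw_\psi$ is bounded by Lemma \ref{lem:crude}.
\end{proof}

\section{Global $C^\infty$ regularity}

It remains to estimate the normal derivatives and to return to the variables $(x,y)$. We do both in the variable $s=\sqrt\psi$, which is comparable to $y$ near the wall.

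\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\cB_n$ be the set of smooth functions $F(x,s)$ on $D$ such that $\pa_x^k\pa_s^jF$ is bounded on every $J\times(0,L]$, for all $k\ge0$ and $j\le n$. This is an algebra that contains $s$ and $p'$. It is stable under $\pa_x$ and under the averages $F\mapsto\int_0^1\tau^iF(x,\tau s)\,d\tau$, $i=0,1$. Define
\[
q(x,s)=w_\psi(x,s^2),\qquad H(x,s)=s^{-2}w(x,s^2).
\]
By \eqref{eq:basic}, $H$ has a positive lower bound on every $J\times(0,L]$. So $H\in\cB_n$ implies $H^{\pm1/2}\in\cB_n$. The boundary condition $w(x,0)=0$ and equation \eqref{eq:rs} give
\begin{equation}\label{eq:qH}
H(x,s)=2\int_0^1\tau\,q(x,\tau s)\,d\tau,\qquad q_s=2H^{-\frac12}\big(s^2H_x+2p'\big).
\end{equation}
Corollary \ref{cor:lip} says that $q\in\cB_0$. By \eqref{eq:qH},
\[
q\in\cB_n\ \Longrightarrow\ H\in\cB_n\ \Longrightarrow\ q_s\in\cB_n\ \Longrightarrow\ q\in\cB_{n+1}.
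\]
Hence $H$ and $H^{\pm1/2}$ belong to $\cB=\bigcap_n\cB_n$.

From \eqref{eq:VM} and $dy=d\psi/u$, we find that
\[
u=sH^{\frac12}\in\cB,\qquad y=2s\int_0^1H^{-\frac12}(x,\tau s)\,d\tau\in\cB,\qquad y_s=2H^{-\frac12}>0 .
\]
So $(x,s)\mapsto(x,y)$ is a smooth diffeomorphism of $D$. In the variables $(x,s)$, the physical derivatives $\pa_x$ and $\pa_y$ become
\[
\pa_x-\tfrac12H^{\frac12}y_x\,\pa_s\qquad\text{and}\qquad\tfrac12H^{\frac12}\,\pa_s .
\]
Both operators preserve $\cB$, so every physical derivative $\pa_x^k\pa_y^mu$ belongs to $\cB$. On $[\epsilon,X]\times(0,Y]$, the variable $s=\sqrt\psi$ is bounded, because $u$ is bounded. Therefore all the derivatives $\pa_x^k\pa_y^mu$ are bounded on this set. Each of them is then Lipschitz and extends continuously to $y=0$. Thus $u$ is smooth on $[\epsilon,X]\times[0,Y]$ and satisfies the asserted bounds there.
\end{proof}

\end{document}
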